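\documentclass[english,aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Proof and Full-Band Extension of the Dynamical Scaling for Random Anisotropy Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-block rescaling of the Landau-Lifshitz dynamics of a random-anisotropy magnet, so far supported by simulations, is proved for the zero-temperature linear response in two dimensions. The susceptibilities of the block and atomic models differ by an amount of first order, up to logarithms, in the ratio of the block size to the Imry-Ma length. The bound is uniform in the number of atoms per block. It holds for ground states and for all resolved, nondegenerate metastable states of the blocks. The high-frequency absorption is obtained in closed form, and an explicit correction extends the block method to the whole magnon band. The exact weak-anisotropy asymptotics of the integral absorption is found in two and three dimensions. It shows that large uncorrected blocks miss most of the absorbed power.
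\end{abstract}
\maketitle

\section{Introduction}

An amorphous ferromagnet absorbs microwaves over a wide band of frequencies. It is usually described by the random-anisotropy (RA) model \cite{Harris}, in which an exchange $J$ competes with a uniaxial anisotropy $D_R$ whose axis changes from atom to atom. For $D_R\ll J$ and lattice spacing $a$, the magnetization turns over the Imry-Ma length, a multiple of $R_0=a(J/D_R)^{2/(4-d)}$ in $d$ dimensions \cite{IM,CSS}. Realistic values of $R_0/a$ are too large for simulations with atomic spins.

Little is known exactly about the absorbed power $P(\omega)$. Above its maximum, simulations have been fitted by $P\propto D_R^2\omega^{d/2-2}$, with no formula for the coefficient \cite{GC21,CG24}. Its integral has been estimated from a sum rule by decoupling the axes from the spins and treating them as Gaussian \cite{CG23}. Building on the static argument of Ref.~\onlinecite{CG24}, Garanin and Chudnovsky \cite{GC24} proposed to compute $P(\omega)$ from the Landau-Lifshitz equation for blocks of size $b$, with the constants
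\begin{equation}
\bar J=(a/b)^2J,\qquad \bar D_R=(a/b)^{d/2}D_R.\label{bar}
\end{equation}
They tested this numerically in 2D at $D_R/J=0.1$. We know of no proof or error estimate. The equivalence is not obvious. In 2D the anisotropy discarded by block averaging contributes an energy of order $(D_R^2/J)\ln(b/a)$ per spin, which exceeds the Imry-Ma energy that the blocks must resolve.

Here we obtain three results for the linear response at $T\to0$. First, in 2D the block and atomic susceptibilities agree to order $b/R_0$, up to logarithms, however small $D_R/J$ is [Eq.~(\ref{main})]. Second, the high-frequency absorption has a closed form, which supplies a correction that makes the block spectrum accurate up to the top of the atomic magnon band [Eq.~(\ref{full})]. Third, we find the exact leading terms of the integral absorption in 2D and 3D [Eqs.~(\ref{IP2}) and (\ref{IP3})].

Our treatment of the disorder borrows an idea from the theory of singular stochastic equations: the first-order response to the noise is subtracted from the unknown field \cite{GIP,HL}. This idea underlies the construction of the scalar Schr\"odinger operator with a white-noise potential \cite{AC}. Related subtractions were used for the static magnetization ripple \cite{IORT} and the random-field XY model \cite{CR}. In our problem the spin-wave operator depends on a nonlinear equilibrium state, which must be controlled along with it.

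Section \ref{statics} matches the equilibrium states of the two models. Section \ref{dynamics} treats their response and the absorbed power. Section \ref{discussion} discusses the scope of the results.

\section{Statics}\label{statics}

\subsection{The model and its rescaling}

Unit spins $s_i$ occupy a periodic hypercubic lattice of side $L$, with the energy
\begin{equation}
\mathcal H=-J\sum_{\langle ij\rangle}s_i\cdot s_j-\frac{D_R}{2}\sum_i(n_i\cdot s_i)^2 .
\end{equation}
The axes $n_i$ are independent and uniform on the sphere, and $\E$ denotes the average over them. Until Sec.~\ref{integral} we take $d=2$. Lengths are measured in units of $R_0$, frequencies in units of $\omega_0=D_R^2/(\hbar J)$, and energies per atom in units of $\hbar\omega_0$. The ratios $L/a$ and $b/a\ge4$ are powers of two.

For each spacing $\ell=a,2a,4a,\dots,b$, let $V$ be the average of $a^{-1}(n_in_i^T-1/3)$ over a cell of side $\ell$. The energy, up to a constant, and the equation of motion are
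\begin{equation}
\cE(s)=\tfrac12\,\overline{|\nabla s|^2-s\cdot Vs},\qquad
\dot s=\cT(s)\equiv s\times(\Delta+V)s.\label{model}
\end{equation}
The bar is the spatial average. The forward and backward difference quotients are $\nabla_\mu$ and $\nabla_\mu^-$, and $\Delta=\nabla^-_\mu\nabla_\mu$ has eigenvalues $-\epsilon_k$. Repeated indices are summed. For $\ell=a$ this is the atomic model. For $\ell=b$ it is exactly the block model of Ref.~\onlinecite{GC24}.

Expand $V=v^mE_m$ in an orthonormal basis of the five traceless symmetric matrices. Different cells are independent, and within a cell $\E v^m=0$ and $\E v^mv^n=2\delta_{mn}/(15\ell^2)$. Define the polynomials
\[
q_m=s\cdot E_ms,\qquad\sigma_m=E_ms-q_ms,\qquad\tau_m=s\times E_ms .
\]
From $E_mE_m=5/3$ and $q_mE_m=ss^T-1/3$ one gets
\begin{equation}
\sigma_m\cdot\sigma_m=1,\qquad d\tau_m[\sigma_m]=s\times(E_mE_m-2q_mE_m)s=0,\label{iso}
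\end{equation}
where $d\tau[w]$ is the derivative along $w$. These identities will remove the logarithm mentioned in the Introduction.

At any $s$, the Hessian of $\cE$ on tangent fields $w\perp s$ is
\begin{equation}
K=Q(-\Delta-V+\lambda)Q,\qquad Kw=s\times d\cT[w],\label{K}
\end{equation}
with $Q=1-ss^T$ and $\lambda=s\cdot(\Delta+V)s$.

We regard lattice fields as step functions, so that different lattices can be compared. Write $\langle f,g\rangle=\overline{f^*\cdot g}$, $\|f\|_p^p=\overline{|f|^p}$, $\|f\|=\|f\|_2$, and $\|f\|_+^2=\|f\|^2+\|\nabla f\|^2$. The norm dual to $\|\cdot\|_+$ is $\|\cdot\|_-$. Let $\Pi$ be the orthogonal projector on tangent step functions. Inverses of operators on tangent fields are understood to include $\Pi$.

All estimates involve one adjustable parameter $M$, larger than an absolute constant and such that
\begin{equation}
1\le L\le M,\qquad\ln(L/b)\le M,\qquad b\le M^{-C_0},\label{M}
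\end{equation}
where $C_0$ is a large absolute constant. At fixed $L$ and small $b$ one may take $M=\ln(L/b)$. At the spacing $\ell=2^{-j}b$ we put $M_j=M+j$. Both $A\lesssim B$ and $A=O(B)$ then mean $|A|\le M_j^CB$. Here and below $C$ is an absolute constant that may change between formulas. For each fixed $\gamma>0$,
\begin{equation}
\sum_{j\ge0}M_j^C(2^{-j}b)^\gamma\le M^{C'}b^\gamma .\label{sum}
\end{equation}
Errors $O(\ell^\gamma)$ can therefore be added over all spacings, with a result independent of $a$.

We use the standard two-dimensional lattice inequalities
\begin{equation}
\|f\|_\infty\lesssim\|f\|_+\lesssim\|f\|/\ell,\qquad
\|fg\|_\pm\lesssim\|f\|_+\|g\|_\pm,\qquad
\|f\|_4^2\lesssim\|f\|\,\|f\|_+ .\label{sob}
\end{equation}
The first follows from $\sum_k(1+\epsilon_k)^{-1}\lesssim1$, and it implies the product rule. The last is Ladyzhenskaya's inequality.

\subsection{Changing the block size by a factor of two}\label{transfer}

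On each lattice let $X^m$ be the zero-mean solution of $-\Delta X^m=v^m-\overline{v^m}$, and put
\[
F^m_\mu=\nabla_\mu X^m,\qquad\Theta^{mn}=F^m_\mu F^n_\mu-c_\ell\delta_{mn},
\]
where the constant $c_\ell$ makes $\E\Theta=0$. Consider the two lattices with spacings $\ell$ and $2\ell$, in either order, and mark the second by a prime. Let $I$ evaluate the bilinear interpolant of a field at the sites of the primed lattice. Norms of differences are taken on the finer lattice. With probability at least $1-M_j^{-3}$,
\begin{equation}
\|F\|_\infty+\|F'\|_\infty+|\overline v|\lesssim1,\qquad
\|X'-IX\|_\infty+\|F'-F\|_-+\|\Theta'-\Theta\|_-\lesssim\ell .\label{noise}
\end{equation}

To see this, follow one plane wave $k\ne0$ of the fine-lattice $v$. Let $\tilde k$ be $k$ reduced to the coarse Brillouin zone. Block averaging multiplies the wave by $\prod_\mu\cos(k_\mu\ell/2)$. If $k=\tilde k$, the two fields $X$ and their interpolants equal $e^{ikx}/k^2$ within $C\ell^2$, and the two fields $F$ equal $ike^{ikx}/k^2$ within $C\ell$. If $k\ne\tilde k$, the cosine factor is at most $C\ell|\tilde k|$. The fine and coarse $X$ are then bounded by $C\ell^2$ and $C\ell/|\tilde k|$, and both $F$ by $C\ell$. The coarse fields vanish if $\tilde k=0$.

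Waves with different $\tilde k$ have orthogonal images, and only four waves share each $\tilde k$. Hence the map $v\mapsto F'-F$ has operator norm at most $C\ell$. The maps $v\mapsto F,F'$ have Hilbert-Schmidt norm $O(1)$. The pointwise variances of $F$ and $X'-IX$ are $O(1)$ and $O(\ell^2)$.

By Hoeffding's inequality \cite{Hoeffding}, a linear combination of the bounded atomic variables $v^m$ exceeds $t$ standard deviations with probability at most $2e^{-t^2/C}$. Taking $t=M_j$ and summing over at most $e^{2M_j}$ sites gives the pointwise bounds in Eq.~(\ref{noise}). For quadratic forms, independence gives
\begin{equation}
\mathrm{Var}\,\langle v^m,Av^n\rangle\le CL^{-4}\|A\|_{\rm HS}^2 .\label{quad}
\end{equation}
Since $F'F'-FF=(F'-F)F'+F(F'-F)$, every Fourier coefficient of $\Theta'-\Theta$ has variance $O(\ell^2)$. The same holds for $F'-F$. Summation with the weights $(1+\epsilon_k)^{-1}$ and Markov's inequality complete the proof. From now on we assume Eq.~(\ref{noise}) at all steps.

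The roughness that the disorder imposes on the spins is removed by passing from $\nabla s$ to
\begin{equation}
p_\mu(s)=\nabla_\mu s-F^m_\mu\sigma_m(s).
\end{equation}
Call $s$ \emph{regular} if $\|p\|_+\lesssim1$. By Eq.~(\ref{sob}) a regular state has $|\nabla s|\lesssim1$ everywhere. The divergence and curl of $p$ are
\begin{align}
\nabla^-_\mu p_\mu&=-s\times\cT+(s\cdot\Delta s)s-\overline{v^m}\sigma_m-F^m_\mu\nabla_\mu^-\sigma_m,\nonumber\\
\nabla_1p_2-\nabla_2p_1&=F_1^m\nabla_2\sigma_m-F_2^m\nabla_1\sigma_m,\label{divcurl}
\end{align}
with $F$ taken at neighboring sites. Their squared norms add up to $\|\nabla p\|^2$. Since $s\cdot\Delta s=-(|\nabla s|^2+|\nabla^-s|^2)/2$, every equilibrium obeys
\begin{equation}
\|\nabla p\|\le C\|\nabla s\|_4^2+O(1).\label{reg}
\end{equation}
Thus an equilibrium with $\|\nabla s\|_4\lesssim1$ is regular.

For a regular state, substitute $v=\overline v-\nabla^-_\mu F_\mu$ and $s\times\Delta s=\nabla^-_\mu(s\times\nabla_\mu s)$ in Eq.~(\ref{model}), and sum by parts. The lattice chain rule gives $\nabla q_m=2\sigma_m\cdot\nabla s+O(\ell)$ and $\nabla\tau_m=d\tau_m[\nabla s]+O(\ell)$. Inserting $\nabla s=p+F^n\sigma_n$ and using Eq.~(\ref{iso}), we obtain
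\begin{align}
2\cE+c_\ell&=\|p\|^2-\overline{\Theta^{mn}\sigma_m\cdot\sigma_n}-\overline{v^m}\,\overline{q_m}+O(\ell),\label{Erep}\\
\cT&=\nabla^-_\mu(s\times p_\mu)+F^m_\mu\,d\tau_m[p_\mu]+\Theta^{mn}d\tau_m[\sigma_n]+\overline{v^m}\tau_m+O(\ell).\label{Trep}
\end{align}
The last error is in the norm $\|\cdot\|_-$, in which moving a bounded term by one site costs $O(\ell)$. The logarithmically large constant $c_\ell$ only shifts the energy. It exerts no torque.

We transfer a regular state $u$ to the primed lattice by
\begin{equation}
\Psi u=\frac{y}{\sqrt{y\cdot y}},\qquad y=Iu+(X'-IX)^m\sigma_m(Iu).
\end{equation}
Here $Iu\cdot Iu=1+O(\ell^2)$, so $Iu\cdot\sigma_m(Iu)=O(\ell^2)$ and $\Psi u=y+O(\ell^2)$. Also $\nabla'_\mu I=I_\mu\nabla_\mu$ (no sum), where $I_\mu$ is a weighted average over nearby bonds. Therefore
\[
\nabla'_\mu\Psi u=I_\mu(p_\mu+F^m_\mu\sigma_m)+(F'^m_\mu-I_\mu F^m_\mu)\sigma_m+O(\ell)
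=I_\mu p_\mu+F'^m_\mu\sigma_m+O(\ell).
\]
It follows that
\begin{equation}
\|\Psi u-u\|_\infty+\|p'(\Psi u)-p(u)\|\lesssim\ell,\label{close}
\end{equation}
and $\Psi u$ is regular by Eq.~(\ref{sob}).

Now compare Eqs.~(\ref{Erep}) and (\ref{Trep}) on the two lattices. Replacing $s$ and $p$ costs $O(\ell)$ by Eq.~(\ref{close}). Replacing $F$ and $\Theta$ costs $O(\ell)$ by Eqs.~(\ref{noise}) and (\ref{sob}). It remains to compare the two lattice divergences of $u\times p$, tested against a fine field $\psi$. The coarse gradient of the block average of $\psi$ is a local average of its fine gradient. The difference is therefore at most $C\ell\|\nabla\psi\|\,\|\nabla(u\times p)\|$. We arrive at
\begin{equation}
\big|2\cE'(\Psi u)+c'-2\cE(u)-c\big|\lesssim\ell,\qquad
\|\cT'(\Psi u)-\cT(u)\|_-\lesssim\ell,\label{cons}
\end{equation}
where $c$ and $c'$ are the two values of $c_\ell$.

We also need the linearized version. Replace $u$ by $u+\varepsilon w$, with $w\perp u$ and the formal rule $\varepsilon^2=0$, and measure $A+\varepsilon B$ by $|A|+|B|$. The derivation of Eqs.~(\ref{close}) and (\ref{cons}) used only algebraic consequences of $u\cdot u=1$, the power series of the inverse square root, and norm inequalities for sums and products. It therefore applies unchanged. If $\|w\|_++\|dp[w]\|_+\lesssim1$, its $\varepsilon$-part states that $w'=d\Psi[w]$ satisfies
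\begin{equation}
\|w'-w\|_\infty+\big\|d\cT'[w']-d\cT[w]\big\|_-\lesssim\ell .\label{lin}
\end{equation}

\subsection{Local energy minima}\label{minima}

For a regular state, summation by parts in the terms of Eq.~(\ref{K}) that contain $V$ gives, for tangent $\psi$ and $w$,
\begin{equation}
\big|\langle\psi,Kw\rangle-\langle\nabla\psi,\nabla w\rangle\big|\lesssim\|\psi\|\,\|w\|_++\|\psi\|_+\|w\|.\label{gard}
\end{equation}
Hence $\langle w,(K+\Omega)w\rangle\ge\|w\|_+^2/2$ for some constant $\Omega\lesssim1$.

Let $u$ be a regular equilibrium at spacing $2\ell$. Let $s$ be any state at spacing $\ell$ with $\|s-\Psi u\|_+\lesssim\ell$. Such a state is regular. We claim that its Hessian $K'$ satisfies, in operator norm,
\begin{equation}
\|(K'+\Omega)^{-1}-(K+\Omega)^{-1}\|\lesssim\ell .\label{res}
\end{equation}
Take $\|\phi\|=1$ and $w=(K+\Omega)^{-1}\phi$. Then $\|w\|_++\|Kw\|\lesssim1$, and the linearization of Eq.~(\ref{divcurl}) gives $\|dp[w]\|_+\lesssim1$. Thus Eq.~(\ref{lin}) applies.

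Projecting $w'$ on the tangent planes of $s$ changes it by $O(\ell)$ in $\|\cdot\|_+$. By Eq.~(\ref{sob}) and $\|v\|_-\lesssim1$, the torque is a quadratic map from $\|\cdot\|_+$ to $\|\cdot\|_-$ with norm $O(1)$. So Eq.~(\ref{lin}) also holds at $s$ for the projected $w'$, and Eq.~(\ref{K}) gives $\|K'w'-Kw\|_-\lesssim\ell$. Moreover $\|(\Pi'-\Pi)\psi\|\lesssim\ell\|\psi\|_+$ for fine fields $\psi$. Together these yield
\[
\|(K'+\Omega)w'-\Pi'\phi\|_-\lesssim\ell .
\]
The lower bound on $K'+\Omega$ now proves Eq.~(\ref{res}).

Suppose that the lowest eigenvalue $\kappa$ of $K$ is at least $1/(2M)$. Since $\|(K+\Omega)^{-1}\|=1/(\kappa+\Omega)$, Eq.~(\ref{res}) shows that $\min(\kappa,1)$ changes by $O(\ell)$. With Eq.~(\ref{gard}) this gives $\|w\|_+^2\lesssim\langle w,K'w\rangle$ at $\Psi u$.

Parametrize the states near $\Psi u$ as $(\Psi u+w)/\sqrt{1+w\cdot w}$ with tangent $w$. By Eq.~(\ref{sob}), the third derivative of the energy is $O(1)$ in a ball $\|w\|_+\le M_j^{-C}$. By Eq.~(\ref{cons}), its gradient at the center is $O(\ell)$. The Newton iteration with the Hessian frozen at the center is therefore a contraction in a ball of the same form. That ball contains exactly one equilibrium $s_*$, and $\|s_*-\Psi u\|_+\lesssim\ell$. Equation (\ref{res}) holds for $s_*$.

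In this step $p$ changes by $O(\ell)$ in $\|\cdot\|$, and hence by $O(\ell^{1/2})$ in $\|\cdot\|_4$. By Eq.~(\ref{sum}) the accumulated changes of $\|p\|_4$ and $\min(\kappa,1)$ stay below $1/(2M)$. Equation (\ref{reg}) then restores regularity, with the same exponent $C$ at every step. The construction can thus be repeated down to $\ell=a$.

We conclude that every block equilibrium $u$ with
\begin{equation}
\|\nabla u\|_4\le M,\qquad K\ge1/M\label{hyp}
\end{equation}
continues through a chain of regular local minima to a local minimum of the atomic model. The atomic spins lie within $M^Cb$ of the block spins. Conditions (\ref{hyp}) say that the blocks resolve the state and that it is not on the verge of instability. They can be checked within the block model.

\subsection{Ground states}\label{ground}

For ground states no hypothesis is needed. We show that with high probability the block ground state satisfies Eq.~(\ref{hyp}), with $M$ replaced by a fixed power of $M$, and that its continuation is the atomic ground state.

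We begin with regularity. After summation by parts, the energy density lies between $|\nabla s|^2/4-O(1)$ and $|\nabla s|^2+O(1)$. A ground state $u$ at any spacing thus obeys
\begin{equation}
\int_B|\nabla u|^2\le C\int_B|\nabla y|^2+O(|B|)\label{qm}
\end{equation}
for every unit field $y$ that agrees with $u$ on all bonds outside a square $B$.

The projection method of Hardt, Kinderlehrer, and Lin \cite{HKL} removes the constraint $|y|=1$. For $|\xi|<1/2$, project $y$ on the unit sphere along the ray from $\xi$. This fixes unit vectors and multiplies a bond difference by at most $C/|y-\xi|$. The mean square of that factor over $\xi$ is bounded, so Eq.~(\ref{qm}) holds for unconstrained $y$.

Let $B_r$ be a square of side $r$ and $A_r=B_{2r}\setminus B_r$ the concentric ring. With a cutoff function, let $y$ pass from the ring average of $u$ inside $B_r$ to $u$ outside $B_{2r}$. Poincar\'e's inequality gives $\int_{B_r}|\nabla u|^2\le C\int_{A_r}|\nabla u|^2+O(r^2)$, that is,
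\[
\int_{B_r}|\nabla u|^2\le\frac{C}{C+1}\int_{B_{2r}}|\nabla u|^2+O(r^2).
\]
Comparison with a collinear state gives $\|\nabla u\|\lesssim1$. Iteration then yields $\int_{B_r}|\nabla u|^2\lesssim r^{2\gamma}$ for an absolute $\gamma>0$. By Morrey's lemma, $|u(x)-u(x')|\lesssim|x-x'|^\gamma$.

For any small constant $\delta$, a sliding average $\tilde u$ over a length $M_j^{-C}$ therefore satisfies $|u-\tilde u|\le\delta$ and $p=\nabla(u-\tilde u)+O(1)$. Substituting this for one factor in $\overline{|p|^4}$ and summing by parts gives
\[
\|p\|_4^4\le C\delta\|p\|_4^2\|\nabla p\|+O(\|p\|_4^3).
\]
With Eq.~(\ref{reg}) and $\delta$ small, $\|p\|_4\lesssim1$. All ground states are thus regular.

For stability we use the convexity of $\Phi(V)=-\min\cE$, in the spirit of Aizenman and Wehr \cite{AW}. We first need smoothness of the cell distribution. For a traceless symmetric matrix $\Xi$, take the polar axis along the middle eigenvector. The azimuthal average of $e^{in\cdot\Xi n}$ is a phase times a Bessel function $J_0$, bounded by $C|\Xi|^{-1/2}/\sin\theta$. So $|\E e^{in\cdot\Xi n}|\le C|\Xi|^{-1/2}$.

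The sum of 16 atomic tensors therefore has a compactly supported $C^2$ density $\varrho$ in five dimensions. A nonnegative function with bounded second derivatives obeys $|\nabla\varrho|^2\le C\varrho$, so the Fisher information $\int|\nabla\varrho|^2/\varrho$ is finite. Normalized sums of independent copies do not increase it \cite{Stam}. The variables $\ell v$ thus have uniformly bounded Fisher information for $\ell\ge4a$.

Let $\varphi$ be a normalized real Fourier mode times one of the $E_m$. Under $V\to V+t\varphi$, the vector of all variables $\ell v$ moves by $tL$. By the Cauchy-Schwarz inequality its law changes by at most $CtL$ in total variation. Apply this to the function $\Phi(V+t\varphi)-\Phi(V)$, which is bounded by $t$. The result is
\begin{equation}
N_\varphi(t)\equiv\Phi(V+t\varphi)+\Phi(V-t\varphi)-2\Phi(V)\ge0,\qquad\E N_\varphi(t)\le CLt^2 .\label{weg}
\end{equation}

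Let $w$ be a normalized lowest eigenvector of $K$ in the block ground state $u$, and suppose $\kappa\le1$. Use the normalized states $u\pm\beta tw$ as trial states for $V\pm t\varphi$ and optimize $\beta$. This gives
\[
\liminf_{t\to0}N_\varphi(t)/t^2\ge\langle w,\varphi u\rangle^2/\kappa .
\]
The traceless field $wu^T+uw^T$ has norm $\sqrt2$, and its $\|\cdot\|_+$ norm is $O(1)$ by Eq.~(\ref{gard}). Half of its weight thus lies in the lowest $M^C$ modes $\varphi$. Summing over these, Fatou's lemma and Markov's inequality give $\kappa\ge M^{-C}$, except with probability $M^{-3}$.

Finally, let $u$ be a ground state at spacing $2\ell\ge4a$, with continuation $s_*$. Let $s$ be any ground state at spacing $\ell$, and $\hat s=\Psi s$ its transfer to the coarse lattice. Equation (\ref{cons}), used in both directions, gives $\cE(\hat s)\le\cE(u)+O(\ell)$. Put $Y=\hat s\hat s^T-uu^T$. Using $\hat s$ and $u$ as trial states for $V\pm t\varphi$ gives
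\[
|\langle\varphi,Y\rangle|\le2[N_\varphi(t)+O(\ell)]/t .
\]
Take $t=\ell^{1/2}$, use $|\langle\varphi,Y\rangle|\le2$, and sum with the weights $(1+\epsilon_k)^{-1}$. By Eq.~(\ref{weg}), $\|Y\|_-^2\lesssim\ell^{1/2}$, except with probability $M_j^{-3}$.

Since $|\nabla Y|\lesssim1$, we have $\|Y\|_\infty^4\lesssim\|Y\|^2\le\|Y\|_+\|Y\|_-$. So $\hat s=\pm u+O(\ell^{1/16})$, with one sign throughout the lattice. Reversing $s$ if necessary, $\|s-s_*\|\lesssim\ell^{1/16}$. Both states are regular, so summation by parts gives
\[
\|\nabla(s-s_*)\|^2=\langle\nabla(s-s_*),p(s)-p(s_*)\rangle+O(\|s-s_*\|)\lesssim\|s-s_*\| .
\]
Thus $s$ lies in the ball where the equilibrium is unique, and $s=s_*$. The passage from $4a$ to $a$ is made in one step, with $\Psi$ applied twice, so that Eq.~(\ref{weg}) is needed only at $4a$. The exceptional probabilities of this section add up to less than $1/M$.

\section{Dynamics}\label{dynamics}

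\subsection{Scaling of the linearized Landau-Lifshitz equation}

A weak field $he^{-izt}$ produces a deviation $w$ from equilibrium that obeys $(K-z\Gamma)w=\Pi h$, where $\Gamma w=-is\times w$ is Hermitian. The response operator and the susceptibility averaged over the polarizations $e_\alpha$ are
\begin{equation}
\cR(z)=(K-z\Gamma)^{-1},\qquad\chi(z)=\tfrac13\langle e_\alpha,\cR(z)e_\alpha\rangle .
\end{equation}
Transposition shows that $\chi$ is even in $z$ and unchanged by $s\to-s$. A finite undamped sample has a line spectrum, so we compare spectra at a finite relative resolution $\eta$:
\[
z=\omega(1+i\eta),\qquad\omega\ge0,\qquad1/M\le\eta\le1 .
\]

For the states of the chain, $\|\cR\|\le\sqrt2\|K^{-1}\|/\eta\lesssim1$, because $K^{-1/2}\Gamma K^{-1/2}$ is Hermitian. At high frequencies there is a better bound. Put $\|w\|_\omega^2=\|\nabla w\|^2+\omega\|w\|^2$, with dual norm $\|\cdot\|_{-\omega}$. Split $w$ into circular components $w_\pm=Q_\pm w$, where $Q_\pm=(Q\pm\Gamma)/2$. Equation (\ref{gard}) and $|\nabla Q_\pm|\lesssim1$ give, for $\omega\ge1$,
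\[
\langle w_\pm,(K-z\Gamma)w\rangle=\|\nabla w_\pm\|^2\mp z\|w_\pm\|^2+O(\omega^{-1/2})\|w\|_\omega^2 .
\]
The first two terms together have modulus at least $\eta\|w_\pm\|_\omega^2/C$. Hence
\begin{equation}
\|\cR\phi\|_\omega\lesssim\|\phi\|_{-\omega}\qquad(\omega\ge M_j^C),\label{high}
\end{equation}
and so $\|\cR\|\lesssim1/(1+\omega)$ at all frequencies.

For consecutive members of the chain one has the identities
\begin{align*}
K'^{-1}-K^{-1}&=(1+\Omega K'^{-1})\big[(K'+\Omega)^{-1}-(K+\Omega)^{-1}\big](1+\Omega K^{-1}),\\
\cR'-\cR&=(1+z\cR'\Gamma')(K'^{-1}-K^{-1})(1+z\Gamma\cR)+z\cR'(\Gamma'-\Gamma)\cR .
\end{align*}
Equation (\ref{res}) and $\|\Gamma'-\Gamma\|\lesssim\ell$ give $\|\cR'-\cR\|\lesssim\ell$. We now sum over the steps with Eq.~(\ref{sum}). Under conditions (\ref{M}), with probability at least $1-1/M$,
\begin{equation}
\boxed{\;|\chi_a(z)-\chi_b(z)|\le\|\cR_a(z)-\cR_b(z)\|\le M^C\,\frac{b}{R_0}\quad\text{for all }\omega\ge0.\;}\label{main}
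\end{equation}
This holds for the ground states of the two models. It also holds for every block minimum obeying Eq.~(\ref{hyp}) and its atomic continuation. The right-hand side does not contain $a$. Being an operator bound, it covers nonuniform fields as well.

Equation (\ref{main}) also shows that a scaling limit exists. At fixed $L/R_0$ and $b/R_0$, the local limit theorem makes the block tensors converge to Gaussian ones in total variation as $D_R/J\to0$. The probability law of the ground-state $\chi_b(z)$ therefore converges. Since $b/R_0$ can be taken arbitrarily small, so does the law of $\chi_a(z)$. The limit depends only on $L/R_0$ and $z/\omega_0$.

\subsection{Microwave absorption}\label{absorption}

A field of amplitude $h_0$, in energy units, deposits the power
\begin{equation}
P(\omega)=\frac{h_0^2}{2\hbar\omega}\,S(\omega),\qquad S(\omega)=\mathrm{Im}\,[z^2\chi(z)]
\end{equation}
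per atomic spin, with $\omega$ in units of $\omega_0$. For $\eta\to0$ this is the $T\to0$ limit of the fluctuation-dissipation formula of Ref.~\onlinecite{GC24}, applied within one minimum. A finite $\eta$ smooths $\omega P(\omega)$ with a Lorentzian of half-width $\eta\omega$.

Equation (\ref{main}) gives $|S_a-S_b|\le M^C\omega^2b$. This controls the absorption peak at $\omega\sim1$ but not high frequencies, which we now compute directly.

Let $L_\alpha w=e_\alpha\times w$, and let $r_\alpha=L_\alpha s$ be a uniform rotation. In equilibrium $(-\Delta+\lambda)s=Vs$, so
\begin{equation}
f_\alpha\equiv Kr_\alpha=v^m\phi_{m\alpha}(s),\qquad\phi_{m\alpha}=Q[L_\alpha,E_m]s .
\end{equation}
Direct summation gives $r_\alpha\cdot f_\alpha=3s\cdot Vs$. The $E_m$ carry angular momentum 2, with Casimir eigenvalue 6, so Eq.~(\ref{iso}) gives $\phi_{m\alpha}\cdot\phi_{m\alpha}=6$. Now use $Qe_\alpha=i\Gamma r_\alpha$, $z\Gamma r_\alpha=f_\alpha-(K-z\Gamma)r_\alpha$, and $\langle r_\alpha,\Gamma r_\alpha\rangle=0$. The result is the exact identity
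\begin{equation}
z^2\chi(z)=\tfrac13\langle f_\alpha,\cR f_\alpha\rangle-\overline{s\cdot Vs}.\label{ward}
\end{equation}

We approximate $\cR f_\alpha$ by free magnons attached to the local spin direction:
\[
w_\alpha=\sum_\pm Z^m_\pm\phi^\pm_{m\alpha},\qquad Z^m_\pm=(-\Delta\mp z)^{-1}v^m,\qquad\phi^\pm=Q_\pm\phi .
\]
Then $\cR f_\alpha=w_\alpha-\cR y_\alpha$, with the residual
\begin{equation}
y_\alpha=Q\sum_\pm\big[\phi^\pm_{m\alpha}\Delta Z^m_\pm-\Delta(Z^m_\pm\phi^\pm_{m\alpha})\big]+Q(\lambda-V)w_\alpha .\label{resid}
\end{equation}
The fields $Z$ do not depend on the spin state, and
\[
\E v^mZ^n_\pm=\tfrac2{15}\delta_{mn}G_\ell(\pm z),\qquad G_\ell(z)=L^{-d}\sum_k(\epsilon_k-z)^{-1}.
\]

For $\omega\ge1$ one has $\sum_k|\epsilon_k\mp z|^{-2}\lesssim1/\omega$ and $\sum_k\epsilon_k|\epsilon_k\mp z|^{-2}\lesssim1$. Equation (\ref{quad}) and Markov's inequality then give, except with probability $M_j^{-3}$,
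\[
\|Z\|_+\lesssim1,\qquad\|Z\|+\|vZ-\E vZ\|_-\lesssim\omega^{-1/2}.
\]
Summation by parts in Eq.~(\ref{resid}) yields $|\langle\psi,y_\alpha\rangle|\lesssim\|\psi\|\,\|Z\|_++\|\psi\|_+\|Z\|$. Thus $\|y_\alpha\|_{-\omega}\lesssim\omega^{-1/2}$. Since $\|f_\alpha\|_-\lesssim1$, Eq.~(\ref{high}) gives $\langle f_\alpha,\cR y_\alpha\rangle=O(\omega^{-1/2})$.

In $\langle f_\alpha,w_\alpha\rangle$ we may replace $vZ$ by its mean at the same cost. A real tangent vector has equal weights in the two circular components, so $\phi_{m\alpha}\cdot\phi_{m\alpha}^\pm=3$. Consequently,
\begin{equation}
S_\ell=S^0_\ell+O(\omega^{-1/2}),\qquad S^0_\ell=\tfrac2{15}\,\mathrm{Im}\,[G_\ell(z)+G_\ell(-z)].\label{tail}
\end{equation}
For $1\le\omega\le M_j^C$ this holds trivially, since both sides are $O(1)$.

At $\ell=a$ the error in Eq.~(\ref{tail}) contains $\ln(b/a)$, which can be removed. In the Brillouin zone of spacing $\ell$, the dispersions for $\ell$ and $a$ differ by at most $C\ell^2k^4$. The corresponding terms $|\epsilon_k\mp z|^{-2}$ differ by $O(\ell^2/k^2)$, and the terms outside that zone are $O(k^{-4})$. So $|S^0_a-S^0_\ell|\lesssim\omega\ell^2$. Also $|S_a-S_\ell|\lesssim\omega^2\ell$. Apply Eq.~(\ref{tail}) at the largest spacing of the chain below $\omega^{-3}$, or at $a$ if there is none. This gives
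\begin{equation}
|S_a-S^0_a|\le(M+\ln\omega)^C\omega^{-1/2}.\label{taila}
\end{equation}

Now use Eq.~(\ref{main}) and $|S_a^0-S_b^0|\lesssim\omega b^2$ for $\omega\le b^{-2/5}$. Above that frequency use Eq.~(\ref{taila}) for the atoms and Eq.~(\ref{tail}) for the blocks. For the states covered by Eq.~(\ref{main}) and for each $\omega>0$, with probability at least $1-2/M$,
\begin{equation}
\boxed{\;\big|S_a-(S_b+S^0_a-S^0_b)\big|\le M^C(b/R_0)^{1/5}.\;}\label{full}
\end{equation}
The correction $S_a^0-S_b^0$ needs no simulation. Since $S_a^0$ is bounded below by a constant from $\omega\gg1$ up to the top of the atomic band, Eq.~(\ref{full}) bounds the relative error there. Without the correction the error is of order unity, because $S^0_b$ falls to zero above the top of the block band, $8\bar J/\hbar$.

In physical units, let $\rho(E)$ be the magnon density of states per spin of the clean atomic lattice. Equations (\ref{taila}) and (\ref{full}) are the smoothed forms of
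\begin{align}
P_a(\omega)&\simeq\frac{\pi h_0^2D_R^2}{15\hbar^2\omega}\,\rho(\hbar\omega)\qquad(\omega\gg\omega_0),\label{law}\\
P_a(\omega)&\simeq P_b(\omega)+\frac{\pi h_0^2D_R^2}{15\hbar^2\omega}\left[\rho(\hbar\omega)-\rho\!\left(\frac{b^2}{a^2}\hbar\omega\right)\right].
\end{align}
Equation (\ref{law}) has the golden-rule form familiar from two-magnon scattering in saturated magnets \cite{SLK}. Here it is established in a noncollinear state at zero field. For $\hbar\omega\ll J$ one has $\rho=1/(4\pi J)$, so $P=h_0^2D_R^2/(60\hbar^2J\omega)$. This derives the 2D power law fitted in Refs.~\onlinecite{GC21,CG24} and fixes its coefficient.

\subsection{Integral absorption}\label{integral}

In this subsection $d=2$ or 3, $J=a=\hbar=1$, and $D=D_R/J\to0$. Thus $V=D(nn^T-1/3)$. The size $L\ge1/D$ is arbitrary. We consider all local minima with $K>0$ and $\cE\le C_1D^2$, where $C_1$ is any fixed constant. They may contain topological defects. The energy condition holds for every state below the best collinear state, whose energy is not positive. The symbol $O$ now means bounded in probability, uniformly in $L$ and in the state, with no factors of $M$.

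The susceptibility is a sum over modes, $\chi=\sum_\beta A_\beta/(\omega_\beta^2-z^2)$. Letting $z\to\infty$ in Eq.~(\ref{ward}) gives $\sum_\beta A_\beta=\overline{s\cdot Vs}$. For the unsmoothed power,
\begin{equation}
\int_0^\infty P\,d\omega=\frac{\pi h_0^2}{4}\,\overline{s\cdot Vs}.\label{sumrule}
\end{equation}
This is a zero-temperature form of the sum rule of Ref.~\onlinecite{CG23}. We evaluate it without any decoupling.

Put $\Lambda=\ln(1/D)$ and $g=G_a(-D^2)$. The latter is of order $\Lambda$ in 2D and of order unity in 3D. Let $U$ be a random field whose Fourier coefficients have mean squares at most $\xi^2/L^d$, and let $\psi$ be a smooth function on the sphere. For all states at once,
\begin{equation}
|\overline{U\psi(s)}|\le C\|(D^2-\Delta)^{-1/2}U\|\sqrt{\|\nabla s\|^2+D^2}
=O(\xi\sqrt g)\sqrt{\|\nabla s\|^2+D^2}.\label{CS}
\end{equation}
Taking $U=v$ in the energy condition $\|\nabla s\|^2\le\overline{s\cdot Vs}+2C_1D^2$ gives $\|\nabla s\|^2=O(D^2g)$.

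Now let $Z=(\nu-\Delta)^{-1}v$ with $\nu=D^2g\sqrt\Lambda$. Its standard deviation is $\zeta\le CD\nu^{d/4-1}$. The equilibrium equation gives $-\Delta q_m=2v^n\sigma_m\cdot\sigma_n$, up to terms bounded by $C|\nabla s|^2$ on the adjacent bonds. Hence
\[
\overline{s\cdot Vs}=\overline{Z^m(\nu-\Delta)q_m}=2\,\overline{Z^mv^n\sigma_m\cdot\sigma_n}+O\big(\overline{|Z|\,|\nabla s|^2}+\nu\zeta\big).
\]
Split the average of $|Z|\,|\nabla s|^2$ at $|Z|=C\zeta\sqrt\Lambda$. The smaller values contribute $O(\nu\zeta)$. The larger ones contribute $O(D^2\zeta)$ by Hoeffding's inequality. The field $Zv-\E Zv$ obeys Eq.~(\ref{CS}) with $\xi=CD\zeta$, so it contributes $O(D^2g\zeta)$. With Eq.~(\ref{iso}),
\[
\overline{s\cdot Vs}=\tfrac4{15}D^2G_a(-\nu)+O(D\nu^{d/4}).
\]

In 2D, $G_a(-\nu)=\ln(1/\nu)/(4\pi)+O(1)$. In 3D, $G_a(-\nu)=W/6+O(\sqrt\nu)$, where $W=1.516\ldots$ is the Watson integral. Restoring units,
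\begin{align}
\int_0^\infty P\,d\omega&=\frac{h_0^2D_R^2}{30\hbar^2J}\left[\ln\frac{J}{D_R}+O(\Lambda^{3/4})\right]&&(d=2),\label{IP2}\\
\int_0^\infty P\,d\omega&=\frac{\pi W h_0^2D_R^2}{90\hbar^2J}\left[1+O(D^{1/2}\Lambda^{3/8})\right]&&(d=3).\label{IP3}
\end{align}
The dependence on $D_R$ agrees with Ref.~\onlinecite{CG23}. The exact coefficients $1/30$ and $\pi W/90$ replace the approximate ones found there, which are $4/81$ and $4\pi W/3^7$ in our normalization.

The shape (\ref{law}) also holds for all these states, in both dimensions, when $z$ is fixed in units of $J/\hbar$. Indeed,
\[
\cR=-z^{-1}\big[1-\Gamma K^{1/2}(K^{1/2}\Gamma K^{1/2}-z)^{-1}K^{1/2}\big]\Gamma
\]
is bounded, and $|Z_\pm|=O(D)$ because the free lattice kernel is summable. Equation (\ref{resid}) gives $\|y_\alpha\|=O(D^2\sqrt g)$, while $\|f_\alpha\|=O(D)$. With Eq.~(\ref{CS}) for $vZ_\pm-\E vZ_\pm$, we find
\[
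S=\tfrac2{15}D^2\,\mathrm{Im}\,[G_a(z)+G_a(-z)]+O(D^3g).
\]

The derivation of Eqs.~(\ref{IP2}) and (\ref{IP3}) used only independence, the covariance of $v$, and Hoeffding's bound. It therefore applies to the block model with the constants (\ref{bar}). For $L\ge R_0$ and $b/R_0\to0$, and for states of each model that meet its energy condition,
\begin{equation}
\frac{\int P_b\,d\omega}{\int P_a\,d\omega}\simeq\frac{\ln(R_0/b)}{\ln(R_0/a)}\quad(d=2),\qquad
\frac{\int P_b\,d\omega}{\int P_a\,d\omega}\simeq\frac ab\quad(d=3).\label{ratio}
\end{equation}

\section{Discussion}\label{discussion}

We have shown that the spin-block model of Ref.~\onlinecite{GC24} is a controlled approximation to the linear dynamics of a two-dimensional RA magnet, sample by sample. It works because of Eq.~(\ref{iso}). The disorder inside the blocks lowers the energy considerably, but on average by the same amount for every spin direction. Only the fluctuations of that energy exert a torque, and these are small. At fixed $L/R_0$, the number of blocks needed for a given accuracy stays bounded as $D_R/J\to0$, while the number of atoms grows as $(J/D_R)^2$.

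The block model nevertheless has a limited bandwidth. By Eq.~(\ref{ratio}), at small fixed $b/R_0$ it retains a vanishing fraction of the integral absorption as $D_R/J\to0$. The missing power goes into magnons shorter than a block. In 2D, Eq.~(\ref{full}) restores their contribution with no additional simulation.

The results have limits. They concern the linear response at $T\to0$ with periodic boundaries, and do not address thermal or large-amplitude dynamics. The exponent $C$ has not been optimized, so Eqs.~(\ref{main}) and (\ref{full}) give rates of convergence and are not numerical error bars for $D_R/J=0.1$. Their constants grow as a power of $L/R_0$. Metastable states with defects smaller than a block are covered only by Sec.~\ref{integral}. In 3D we have obtained the integral absorption and the spectrum on the scale of the magnon band, but the equivalence of the two models near the absorption peak remains unproved.

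\begin{thebibliography}{99}
\bibitem{Harris} R. Harris, M. Plischke, and M. J. Zuckermann, Phys. Rev. Lett. \textbf{31}, 160 (1973).
\bibitem{IM} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{CSS} E. M. Chudnovsky, W. M. Saslow, and R. A. Serota, Phys. Rev. B \textbf{33}, 251 (1986).
\bibitem{GC21} D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B \textbf{103}, 214414 (2021).
\bibitem{CG24} E. M. Chudnovsky and D. A. Garanin, Phys. Rev. B \textbf{109}, 054429 (2024).
\bibitem{CG23} E. M. Chudnovsky and D. A. Garanin, Phys. Rev. B \textbf{107}, 224413 (2023). The quoted coefficients are from Eqs.~(21) and (22) of arXiv:2304.04121.
\bibitem{GC24} D. A. Garanin and E. M. Chudnovsky, EPL \textbf{148}, 26001 (2024); arXiv:2407.21520.
\bibitem{GIP} M. Gubinelli, P. Imkeller, and N. Perkowski, Forum Math. Pi \textbf{3}, e6 (2015).
\bibitem{HL} M. Hairer and C. Labb\'e, Electron. Commun. Probab. \textbf{20}, no.~43 (2015).
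\bibitem{AC} R. Allez and K. Chouk, arXiv:1511.02718.
\bibitem{IORT} R. Ignat, F. Otto, T. Ried, and P. Tsatsoulis, arXiv:2010.13123.
\bibitem{CR} N. Crawford and W. M. Ruszel, arXiv:2111.00241.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{HKL} R. Hardt, D. Kinderlehrer, and F.-H. Lin, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5}, 297 (1988).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).
\bibitem{Stam} A. J. Stam, Inf. Control \textbf{2}, 101 (1959).
\bibitem{SLK} M. Sparks, R. Loudon, and C. Kittel, Phys. Rev. \textbf{122}, 791 (1961).
\end{thebibliography}

\end{document}
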